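\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{hyp}[thm]{Hypotheses}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathcal T}
\newcommand{\J}{\mathcal J}
\newcommand{\OO}{\mathcal O}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\title[Relaxation to the Born rule]{On relaxation to the Born rule in Nelson's stochastic mechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study when the nonautonomous diffusion associated with a solution $\psi$ of the Schr\"odinger equation drives other initial distributions to $|\psi_t|^2$, as proposed by Bohm and Vigier. For any finite energy superposition of bound states, in any dimension and for potentials which include the many-body Coulomb ones, we prove that this happens if and only if the nodes of $\psi$ do not disconnect space-time. Otherwise, relaxation takes place separately in each nodal cell. For two-body long-range potentials and data of finite variance we show that no other state relaxes. Conditions for the asymptotic velocity to generate the tail $\sigma$-field are also given.
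\end{abstract}

\maketitle

\section{Introduction}

Let $H=-\frac12\Delta+V$ be a Schr\"odinger operator with a positive normalized ground state $\varphi$. The diffusion generated by $\frac12\Delta+\nabla\log\varphi\cdot\nabla$ has the invariant measure $\varphi^2dx$, and it is classical that its law converges to this measure. If $\varphi$ is replaced by a real excited eigenfunction, the zeros of $\varphi$ act as barriers and the process splits into ergodic components (see \cite{AH}).

Stochastic mechanics \cite{Nel} attaches a diffusion to every normalized solution $\psi_t=e^{-itH}\psi_0$, stationary or not. If
\begin{equation}\label{def-b}
\rho=|\psi|^2,\qquad j={\rm Im}(\overline\psi\nabla\psi),\qquad b_\pm=\frac{j\pm\frac12\nabla\rho}{\rho},
\end{equation}
the \emph{Nelson diffusion} is the solution of
\begin{equation}\label{sde}
dX_t=b_+(t,X_t)\,dt+dW_t
\end{equation}
whose law at each time is $\mu_t=\rho_t\,dx$. The drift is singular at the nodes of $\psi$. The existence of the process for states of finite energy is due to Carlen \cite{Car84}.

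In 1954 Bohm and Vigier \cite{BV} suggested that random fluctuations of the trajectories explain the Born rule: any other distribution of positions should approach $\mu_t$ in the course of time. Their argument postulates a mixing property of the motion. For equation \eqref{sde} the problem was formulated by Cufaro Petroni and Guerra \cite{CG} in terms of convergence in $L^1$. They found that relaxation holds for certain states of the one-dimensional harmonic oscillator and fails for a free particle. Other one-dimensional bound states are treated in \cite{CDD}; see also \cite[Section 6]{Bac}. More recently, an $H$-theorem has been given in \cite{HWCD} and relaxation has been studied numerically in \cite{HHM}.

Monotonicity of the entropy does not identify the limit, and the question of which states relax has remained open. In particular, we know of no convergence theorem for general nonstationary states with nodes in more than one dimension.

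The question concerns a nonautonomous Kolmogorov equation. If the process starts at time $s$ with law $g\mu_s$, its law at time $t$ is $(G(t,s)g)\mu_t$, where $u=G(\cdot,s)g$ formally solves $\partial_tu=\frac12\Delta u-b_-\cdot\nabla u$. The measures $\mu_t$ form an evolution system of measures for $G(t,s)$, and relaxation means that
\begin{equation}\label{relax}
\lim_{t\to+\infty}\int_{\Rd}|G(t,s)g-1|\,d\mu_t=0 .
\end{equation}
For smooth and uniformly dissipative drifts, limits of this type follow from gradient estimates and functional inequalities for $\mu_t$ (see \cite{KLL,ALL}). These tools are not available for the drifts in \eqref{def-b}, whose singularities move, appear and disappear.

In this paper we solve the problem for all \emph{bound states}, by which we mean finite or infinite superpositions of eigenfunctions, of finite energy. The dimension is arbitrary, and the potential is only required to be locally integrable with form bounded negative part. The nodes of $\psi$ divide space-time into at most countably many \emph{cells} $\Omega_i$. When $\psi$ is continuous and $\psi_0\in D(H)$, these are the connected components of $\{(t,x):\psi_t(x)\neq0\}$. We prove in Theorem \ref{thm-main} that
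\begin{equation}\label{limit}
\lim_{t\to+\infty}\Big\|G(t,s)g-\sum_i a_i\chi_{\Omega_i(t)}\Big\|_{L^q(\mu_t)}=0,
\qquad a_i=\frac{1}{\mu_s(\Omega_i(s))}\int_{\Omega_i(s)}g\,d\mu_s,
\end{equation}
for every $g\in L^q(\mu_s)$ and $1\le q<+\infty$. Thus a bound state relaxes if and only if it has a single cell. This is the case if $\psi_0$ is continuous and $\{\psi_0\neq0\}$ is connected. It is also the case after adding to any bound state almost any multiple of a continuous positive ground state (Theorem \ref{thm-count}).

The proof is an invariance principle in the spirit of \cite{Daf}. By comparing forward and backward stochastic integrals, as in the theory of time reversal \cite{Fol}, we show that the conditional expectations of a tail event have finite total energy with weight $\rho$. Their translates along a sequence of recurrence times of $\psi$ converge to the indicator function of a union of cells. A comparison of masses then shows that the cells exhaust the tail $\sigma$-field.

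Next we consider states with a scattering component. The almost sure convergence of $X_t/t$ was proved by Shucker \cite{Shu} for a free particle, by Biler \cite{Bil} for one-dimensional scattering and by Carlen \cite{Car85} for short-range scattering. Carlen \cite{Car86} also showed that the limit generates the tail $\sigma$-field, provided that
\begin{equation}\label{carlen}
\int_1^{+\infty}\|(p-x/t)\psi_t\|^2dt<+\infty,\qquad p=-i\nabla
\end{equation}
(see also \cite{PU}). Condition \eqref{carlen} excludes bound components. We prove a local estimate of its integrand for every state of finite energy and variance, and for two-body potentials which decay like $|x|^{-\alpha}$ with any $\alpha>0$. For such potentials and states the classification is then complete: \emph{a state relaxes if and only if it is a bound state with a single cell} (Theorem \ref{thm-scatt}). When $\alpha>1/2$, which covers the hydrogen atom, a local form of Carlen's criterion identifies the tail $\sigma$-field on the escaping paths.

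We obtain no rate in \eqref{limit}, and we do not treat many-body scattering.

Section \ref{sect-2} contains the hypotheses, the definitions and the known facts that we use. Section \ref{sect-3} deals with bound states. In Section \ref{sect-4} we prove the propagation estimates, which are applied to scattering states in Section \ref{sect-5}. Two consequences are drawn in Section \ref{sect-6}.

\subsection*{Notations}
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the inner product of $L^2(\Rd)$, and $\langle v,Hv\rangle$ for the quadratic form of $H$. The indicator function of a set $A$ is $\chi_A$, so that $\chi_I(H)$ is a spectral projection. The section at time $t$ of a subset $\Omega$ of space-time is $\Omega(t)$. The letter $C$ denotes constants which may change from line to line and do not depend on time. The coordinate process on $C([0,+\infty);\Rd)$ is $X$, and
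\[
\T=\bigcap_{t>0}\sigma(X_r:r\ge t)
\]
is its tail $\sigma$-field. Equalities and inclusions between $\sigma$-fields are meant up to null sets.

\section{Hypotheses, definitions and known facts on the Nelson diffusion}\label{sect-2}

The following conditions are in force in all that follows.

\begin{hyp}\label{hyp1}
\begin{enumerate}[\rm (i)]
\item $\OO\subset\Rd$ is open and $V\in L^1_{\rm loc}(\OO)$ is real. The negative part of $V$ is form bounded, with relative bound less than one, with respect to $-\frac12\Delta$ with Dirichlet conditions. The operator $H=-\frac12\Delta+V$ is the form sum, with form domain $Q(H)\subset H^1_0(\OO)$.
\item $\psi_0\in Q(H)$ and $\|\psi_0\|=1$.
\end{enumerate}
\end{hyp}

Boxes, confining potentials and, by Hardy's inequality, many-body Coulomb systems are included. We call $\psi_t=e^{-itH}\psi_0$ a \emph{state}, and we extend it by zero outside $\OO$. The map $t\mapsto\psi_t$ is bounded and continuous with values in $H^1(\Rd)$. We use the notation \eqref{def-b}, with $b_\pm=0$ where $\rho=0$. Then $|b_\pm|^2\rho\le2|\nabla\psi|^2$ and
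\begin{equation}\label{cont}
\partial_t\rho+\dv j=0
\end{equation}
in the sense of distributions in $\R\times\Rd$. Equivalently, $\partial_t\rho+\dv(b_\pm\rho)=\pm\frac12\Delta\rho$.

Given a Borel vector field $b$ on $[s,T]\times\Rd$, we say that a weak solution of $dX_t=b(t,X_t)dt+dW_t$ is \emph{admissible} if $\int_s^T|b(t,X_t)|^2dt<+\infty$ almost surely.

\begin{prop}\label{known}
\begin{enumerate}[\rm (i)]
\item {\rm (\cite[Prop. 5.3.10]{KS}, \cite[Ch. 7]{LS})} The law of an admissible solution is determined by its initial distribution. It is absolutely continuous with respect to the law of the Brownian motion with the same initial distribution.
\item {\rm (\cite[Thm. 2.5]{Tre})} Let $\nu_t$ be a narrowly continuous family of probability measures such that $\partial_t\nu+\dv(b\nu)=\frac12\Delta\nu$ and $\int_s^T\!\int|b|^2d\nu_t\,dt<+\infty$. Then $\nu_t$ is the family of marginals of an admissible solution.
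\item {\rm (\cite{Car84,Fol}; see also \cite{CCGL})} There is a Markov law $\PP$ on $C([0,+\infty);\Rd)$, with marginals $\mu_t$, under which $X$ is an admissible solution of \eqref{sde} on every bounded interval. For every $T>0$, the process $r\mapsto X_{T-r}$ is an admissible solution with drift $-b_-(T-r,\cdot)$.
\end{enumerate}
\end{prop}

By the Markov property, the Brownian motion which drives the reversed process is a Brownian motion also for the filtration $\sigma(X_t:t\ge T-r)$, $0\le r\le T$.

For $0\le s\le t$ and $g\in L^1(\mu_s)$ we define $G(t,s)g$ by
\[
(G(t,s)g)(X_t)=\E[g(X_s)\,|\,X_t].
\]
If $g\mu_s$ is a probability measure, then $g(X_s)\PP$ gives the unique admissible solution of \eqref{sde} starting from it at time $s$. Its law at time $t$ is $(G(t,s)g)\mu_t$.

\begin{defi}
The state $\psi$ is said:
\begin{enumerate}[\rm (i)]
\item to ``relax'' if \eqref{relax} holds for every $s\ge0$ and every probability measure $g\mu_s$;
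\item to be a ``bound state'' if $\psi_0$ lies in the closed span of the eigenfunctions of $H$;
\item to be ``recurrent'' if $\|\psi_{t_n}-\psi_0\|\to0$ for some sequence $t_n\to+\infty$.
\end{enumerate}
\end{defi}

\begin{rmk}
Every bound state is recurrent. Indeed, its orbit is relatively compact in $L^2$. Hence $\psi_{r_n}$ converges for some sequence with $t_n:=r_{n+1}-r_n\to+\infty$, and $\|\psi_{t_n}-\psi_0\|=\|\psi_{r_{n+1}}-\psi_{r_n}\|\to0$.
\end{rmk}

\begin{lemm}\label{lem-tail}
If $g\in L^q(\mu_s)$ and $1\le q<+\infty$, then $(G(t,s)g)(X_t)$ converges to $\E[g(X_s)|\T]$ in $L^q(\PP)$ as $t\to+\infty$. The state $\psi$ relaxes if and only if $\T$ is trivial.
\end{lemm}

\begin{proof}
By the Markov property, $(G(t,s)g)(X_t)=\E[g(X_s)|X_r,\,r\ge t]$. The first claim follows from the reverse martingale theorem, and it shows that $\psi$ relaxes if and only if each $X_s$ is independent of $\T$. In that case, for $A\in\T$ we have $\PP(A|X_r,\,r\le s)=\PP(A|X_s)=\PP(A)$. Letting $s\to+\infty$ gives $\chi_A=\PP(A)$.
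\end{proof}

Since $\psi$ need not be continuous, we define its cells in a weak sense.

\begin{defi}
A ``first integral'' of $\psi$ is a bounded real Borel function $c$ such that
\begin{equation}\label{first}
\nabla(c\rho)=c\nabla\rho,\qquad \partial_t(c\rho)+\dv(cj)=0
\end{equation}
in the sense of distributions in $(0,+\infty)\times\Rd$. Functions which agree $\rho\,dx\,dt$-almost everywhere are identified. A ``cell'' is a minimal set whose indicator function is a nonzero first integral. The state $\psi$ is ``indecomposable'' if all its first integrals are constant.
\end{defi}

By the second equation in \eqref{first} and the bound $|c\rho|\le C\rho$, we may and do choose $c$ so that $t\mapsto c(t,\cdot)\mu_t$ is narrowly continuous in $[0,+\infty)$. The \emph{mass} $\int c(t,\cdot)d\mu_t$ does not depend on $t$. The same definitions apply to nonzero multiples of a state.

\section{Relaxation and nodal cells}\label{sect-3}

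\subsection{The criterion}
Our main result is the following.

\begin{thm}\label{thm-main}
Let $\psi$ be a recurrent state, for instance a bound state. Then $\psi$ has at most countably many cells $\Omega_i$, the events $\{X_0\in\Omega_i(0)\}$ generate $\T$, and \eqref{limit} holds for every $s\ge0$, $1\le q<+\infty$ and $g\in L^q(\mu_s)$. In particular, $\psi$ relaxes if and only if it is indecomposable.
\end{thm}

We need four propositions, none of which requires recurrence. The first one says that a tail variable gives a solution of \eqref{first} up to an error which is square integrable on the whole time halfline.

\begin{prop}\label{prop-eq}
Let $F$ be a bounded $\T$-measurable random variable and let $h(t,x)=\E[F|X_t=x]$. There is a vector field $z$ with $\int_0^{+\infty}\!\int|z|^2\rho\,dx\,dt\le\E F^2$ such that
\begin{equation}\label{approx}
\nabla(h\rho)=h\nabla\rho+z\rho,\qquad \partial_t(h\rho)+\dv\big(hj+\tfrac12z\rho\big)=0
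\end{equation}
in the sense of distributions. If $F$ is almost surely a function of $X_0$, then $z=0$.
\end{prop}

\begin{proof}
{\em Step 1.} For $\Phi\in C_c^\infty((0,+\infty)\times\Rd;\Rd)$ set $M(\Phi)=\int_0^{+\infty}\Phi(t,X_t)\cdot dW_t$. By the It\^o isometry and the Riesz theorem there is $z$, with the stated bound, such that
\begin{equation}\label{riesz}
\E[FM(\Phi)]=\iint z\cdot\Phi\,\rho\,dx\,dt
\end{equation}
for all $\Phi$. If $F$ is a function of $X_0$, the left-hand side vanishes.

{\em Step 2.} Let $\Phi$ be supported in $(0,T)\times\Rd$. Along partitions of $[0,T]$ with vanishing mesh, consider the sums
\[
\sum_k\Phi(t_k,X_{t_k})\cdot(X_{t_{k+1}}-X_{t_k}),\qquad
\sum_k\Phi(t_{k+1},X_{t_{k+1}})\cdot(X_{t_{k+1}}-X_{t_k}).
\]
The first one converges in probability to $\int(\Phi\cdot b_+)(t,X_t)dt+M(\Phi)$. The second one is, up to the sign, an It\^o sum for the reversed process. By Proposition \ref{known}(iii) it converges to $\int(\Phi\cdot b_-)(t,X_t)dt+\widehat M$, where $\widehat M$ is the It\^o integral of a bounded process with respect to the backward Brownian motion. Since $F$ is $\sigma(X_t:t\ge T)$-measurable, $\E[F\widehat M]=0$.

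The second sum minus the first converges to the covariation $\int\dv\Phi(t,X_t)dt$. Therefore
\[
M(\Phi)=\widehat M-\int_0^T\Big(\dv\Phi+\Phi\cdot\frac{\nabla\rho}{\rho}\Big)(t,X_t)\,dt .
\]
Multiplying by $F$, taking expectations and using \eqref{riesz}, we get the first equation in \eqref{approx}.

{\em Step 3.} Let $\zeta\in C^\infty_c((0,+\infty)\times\Rd)$. The It\^o formula for $\zeta(t,X_t)$ and \eqref{riesz} give
\[
\iint\Big[h\rho\big(\partial_t\zeta+b_+\cdot\nabla\zeta+\tfrac12\Delta\zeta\big)+\rho z\cdot\nabla\zeta\Big]dx\,dt=0 .
\]
By Step 2, $\iint h\rho\Delta\zeta=-\iint(h\nabla\rho+z\rho)\cdot\nabla\zeta$. Since $\rho b_+=j+\frac12\nabla\rho$, the second equation follows.
\end{proof}

The next proposition is a compactness result. It involves $h\rho$ rather than $h$, so that no information on the nodes is needed.

\begin{prop}\label{prop-comp}
Let $\psi^n$ be states, bounded in $L^\infty(0,+\infty;H^1(\Rd))$, which converge in $L^2_{\rm loc}([0,+\infty)\times\Rd)$ to a nonzero multiple $\varphi$ of a state. Let $(h_n,z_n)$ solve \eqref{approx} with the density $\rho^n$ and the current $j^n$ of $\psi^n$. Assume that $|h_n|\le1$ and $\iint|z_n|^2\rho^n\to0$. Then there is a first integral $c$ of $\varphi$ such that, along a subsequence, $h_n\to c$ almost everywhere in $\{\varphi\ne0\}$.
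\end{prop}

\begin{proof}
Fix $T>0$ and a ball $B$. By \eqref{approx} and the Cauchy--Schwarz inequality, $h_n\rho^n$ is bounded in $L^2(0,T;W^{1,1}(B))$, and $\partial_t(h_n\rho^n)$ is bounded in $L^2(0,T;H^{-k}(B))$ for $k>1+d/2$. By the Aubin--Lions--Simon lemma \cite[Cor. 4]{Sim}, the sequence $h_n\rho^n$ is relatively compact in $L^2(0,T;L^1(B))$.

Along a diagonal subsequence, both $h_n\rho^n$ and $\psi^n$ converge almost everywhere. Hence $h_n$ converges almost everywhere in $\{\varphi\neq0\}$ to some $c$, which we extend by zero. It follows that $h_n\psi^n\to c\varphi$ in $L^2_{\rm loc}$. As $\nabla\psi^n\to\nabla\varphi$ weakly in $L^2_{\rm loc}$, the products $h_n\overline{\psi^n}\nabla\psi^n$ converge to $c\overline\varphi\nabla\varphi$ in the sense of distributions. Their real and imaginary parts are $\frac12h_n\nabla\rho^n$ and $h_nj^n$. Finally, $z_n\rho^n\to0$ in $L^1_{\rm loc}$. Passing to the limit in \eqref{approx}, we obtain \eqref{first} for $c$ and $\varphi$.
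\end{proof}

We now interpret first integrals on the paths. Let $\J$ be the $\sigma$-field of the events which, for every $t\ge0$, agree almost surely with an event in $\sigma(X_t)$. Clearly, $\J\subset\T$.

\begin{prop}\label{prop-cells}
If $c$ is a first integral, then $c(t,X_t)=c(0,X_0)$ almost surely, for each $t>0$. The map $c\mapsto c(0,X_0)$ is a bijection onto $L^\infty(\J)$, and $\J$ is generated by at most countably many atoms. Consequently, up to null sets, $\{\rho>0\}$ is the disjoint union of at most countably many cells, and every first integral is constant on each of them.
\end{prop}

\begin{proof}
{\em Step 1.} Since constants are first integrals, we may assume that $c\ge0$ has mass one. By \eqref{first},
\[
\partial_t(c\rho)+\dv(b_\pm c\rho)=\pm\tfrac12\Delta(c\rho).
\]
By Proposition \ref{known}(ii), the measures $c(t,\cdot)\mu_t$ are the marginals of an admissible solution of \eqref{sde}. By uniqueness, its law is $c(0,X_0)\PP$. Thus $\E[c(0,X_0)|X_t]=c(t,X_t)$. The same argument for the reversed process gives $\E[c(t,X_t)|X_0]=c(0,X_0)$. The two variables then have the same $L^2$-norm and each is an orthogonal projection of the other. Hence they coincide.

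The map $c\mapsto c(0,X_0)$ therefore takes values in $L^\infty(\J)$ and is injective. It is onto by the last assertion in Proposition \ref{prop-eq}.

{\em Step 2.} Suppose that $\J$ has an atomless part $A$ of positive probability. Then there is an orthogonal sequence $F_n\in L^\infty(\J)$ with $|F_n|=\chi_A$. The corresponding first integrals satisfy
\[
\int_0^1\!\int|c_n-c_m|^2\rho\,dx\,dt=2\PP(A),\qquad n\neq m.
\]
This contradicts Proposition \ref{prop-comp}, applied with $\psi^n=\psi$ and $z_n=0$, and dominated convergence.
\end{proof}

The last proposition compares the tail events of $\psi$ with the cells of a limit of its time translates. We state it in a form which also applies to scattering.

\begin{prop}\label{prop-mass}
Assume that $\psi_{\cdot+t_n}$ converges in $L^2_{\rm loc}([0,+\infty)\times\Rd)$ to a nonzero multiple $\varphi$ of a state, for some $t_n\to+\infty$. Let $B\in\T$ be such that
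\[
\PP(B)=\|\varphi_0\|^2,\qquad \lim_{t\to+\infty}\PP(\{|X_t|\le R\}\setminus B)=0\quad\text{for all }R>0 .
\]
Then, for every partition of $B$ into tail events $A_1,\dots,A_N$, the cells of $\varphi$ can be divided into $N$ groups whose total masses are $\PP(A_1),\dots,\PP(A_N)$.
\end{prop}

\begin{proof}
Let $h^k$ and $z^k$ be given by Proposition \ref{prop-eq} with $F=\chi_{A_k}$. Since $\int_{t_n}^{+\infty}\!\int|z^k|^2\rho\to0$, Proposition \ref{prop-comp} applies to their translates by $t_n$. Along a subsequence, $h^k(\cdot+t_n,\cdot)$ converges to a first integral $c^k$ of $\varphi$ for each $k$, and $0\le c^k\le1$.

By the Markov property and martingale convergence, $h^k(t,X_t)\to\chi_{A_k}$ in $L^2(\PP)$. Hence $\int h^k(1-h^k)d\mu_t\to0$, and $c^k$ takes only the values $0$ and $1$. Moreover,
\[
\int_{\{|x|\le R\}}\Big(1-\sum_kh^k\Big)d\mu_t=\PP(\{|X_t|\le R\}\setminus B)\to0,
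\]
so that $\sum_kc^k=1$. By the Fatou lemma, the mass of $c^k$ is at most $\PP(A_k)$. These masses add up to $\|\varphi_0\|^2=\PP(B)$, so equality holds for each $k$. By Proposition \ref{prop-cells}, each $c^k$ is the indicator function of a union of cells.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm-main}$]
Let $m_i$ be the probabilities of the atoms of $\J$, that is, the masses of the cells, and set $S=\sum_im_i^2$. By recurrence, Proposition \ref{prop-mass} applies with $\varphi=\psi$ and $\PP(B)=1$. Merging cells can only increase the sum of the squares of the masses. Therefore
\begin{equation}\label{squares}
\sum_{k=1}^N\PP(A_k)^2\ge S
\end{equation}
for every finite partition of the path space into tail events.

Suppose that a tail event splits an atom of $\J$ into two parts of probabilities $a,a'>0$. For large $n$, consider the partition formed by these two parts, the other atoms among the first $n$, and the union of the remaining atoms. For this partition the left-hand side of \eqref{squares} is at most $S-2aa'+(\sum_{i>n}m_i)^2$, which is less than $S$ if $n$ is large enough. This is a contradiction. Hence every tail event is a union of atoms of $\J$, and $\T=\J$.

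By Proposition \ref{prop-cells}, $\E[g(X_s)|\J]=\sum_ia_i\chi_{\Omega_i(t)}(X_t)$ for every $t$, with $a_i$ as in \eqref{limit}. The remaining claims follow from Lemma \ref{lem-tail}.
\end{proof}

\subsection{Counting the cells}
The cells can be read from the wave function. One time slice is often enough to exclude that there are several of them.

\begin{thm}\label{thm-count}
\begin{enumerate}[\rm (i)]
\item If $\psi_0\in D(H)$ and $\psi$ is continuous in $(0,+\infty)\times\Rd$, the cells are the connected components of $\{\psi\neq0\}$.
\item Assume that, for some $t_0\ge0$, there is a connected open set $U\subset\Rd$ with $\mu_{t_0}(U)=1$ such that $\psi_{t_0}\ne0$ almost everywhere in $U$ and $|\nabla\psi_{t_0}|/|\psi_{t_0}|\in L^1_{\rm loc}(U)$. Then $\psi$ is indecomposable. This holds, in particular, if $\psi_{t_0}$ is continuous in $\OO$ and $\{\psi_{t_0}\neq0\}$ is connected.
\item Let $\OO$ be connected and let $\varphi\in Q(H)$ satisfy $1/\varphi\in L^\infty_{\rm loc}(\OO)$. For every $\psi_0$ and almost every $a\in\mathbb C$, the state with initial datum proportional to $\psi_0+a\varphi$ is indecomposable.
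\end{enumerate}
\end{thm}

\begin{proof}
(i) Let $c$ be a first integral. In a small cylinder where $\rho$ is bounded away from zero, the quotient rule gives $\nabla c=\nabla(c\rho/\rho)=0$, so that $c=c(t)$. Take a nonzero test function $\zeta\ge0$ supported in the base of the cylinder, and set $m(t)=\int\zeta\,d\mu_t>0$. By \eqref{cont} and \eqref{first}, $(cm)'=cm'$. Hence $c$ is constant in the cylinder, and so it is constant on each component.

Conversely, let $\Omega$ be a component. Let $\theta$ be a smooth function which vanishes on $[0,1]$ and equals one on $[2,+\infty)$, and set $k_\e=\chi_\Omega\,\theta(\rho/\e)$. By continuity, $k_\e$ agrees locally either with $0$ or with $\theta(\rho/\e)$. Since $\psi_0\in D(H)$, it belongs to $H^1_{\rm loc}$ in space-time. As $\rho,j\in L^2_{\rm loc}$, we have
\[
\nabla(k_\e\rho)-k_\e\nabla\rho=\rho\nabla k_\e,\qquad
\partial_t(k_\e\rho)+\dv(k_\e j)=\rho\,\partial_tk_\e+j\cdot\nabla k_\e .
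\]
The right-hand sides are bounded by $C(|\psi||\nabla\psi|+|\psi||\partial_t\psi|+|\nabla\psi|^2)\chi_{\{\e\le\rho\le2\e\}}$, which tends to zero in $L^1_{\rm loc}$ as $\e\to0$. Thus $\chi_\Omega$ is a first integral.

(ii) Let $c$ be a first integral and write $c_t=c(t,\cdot)$. The identity $\nabla(c_t\rho_t)=c_t\nabla\rho_t$ holds for almost every $t$. Take such times $t_n\to t_0$. The functions $c_{t_n}\rho_{t_n}$ are bounded in $W^{1,1}$ and converge narrowly to $c_{t_0}\rho_{t_0}$, hence also in $L^1_{\rm loc}$. As in the proof of Proposition \ref{prop-comp}, $c_{t_n}\psi_{t_n}\to c_{t_0}\psi_{t_0}$ in $L^2_{\rm loc}$ along a subsequence, and the identity holds at $t_0$.

At this time the chain rule gives
\[
\Big|\nabla\frac{c\rho}{\rho+\e}\Big|=\frac{\e|c||\nabla\rho|}{(\rho+\e)^2}\le C\,\frac{\e}{\rho+\e}\,\frac{|\nabla\psi|}{|\psi|}.
\]
The last term tends to zero in $L^1_{\rm loc}(U)$ as $\e\to0$. Hence $c_{t_0}$ is constant in $U$, and $c$ is constant by Proposition \ref{prop-cells}.

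(iii) For almost every $x\in\OO$ we have $\int_{\{|a|\le N\}}|\psi_0(x)+a\varphi(x)|^{-1}da\le2\pi N/|\varphi(x)|$. By the Fubini theorem,
\[
\frac{1+|\nabla\psi_0+a\nabla\varphi|}{|\psi_0+a\varphi|}\in L^1_{\rm loc}(\OO)
\]
for almost every $a$. We can then apply (ii) with $U=\OO$ and $t_0=0$.
\end{proof}

If $\varphi$ in (iii) is a continuous positive ground state and $\psi$ is a bound state, the perturbed states are bound states as well. Almost all of them relax, by Theorem \ref{thm-main}.

\begin{rmk}
The zero set of $\psi_0$ does not always decide the question. Let $d=1$, $V(x)=x^2/2$ and $x_0\ne0$. The data $(x-x_0)e^{-(x-x_0)^2/2}$ and $(x-x_0)e^{-x^2/2}$ have the same zeros. For the first one, $|\psi_t|$ is a translate of $|\psi_0|$ and vanishes on the curve $x=x_0\cos t$. There are two cells, and the state does not relax. For the second one, $|\psi_t(x)|$ is proportional to $|xe^{-it}-x_0|e^{-x^2/2}$. Its zeros are isolated in space-time, and the state relaxes.
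\end{rmk}

\section{Propagation estimates}\label{sect-4}

To deal with the continuous spectrum, in this section and in the next one we add the following conditions.

\begin{hyp}\label{hyp2}
\begin{enumerate}[\rm (i)]
\item $\OO=\Rd$, $V\in C^1(\Rd\setminus\{0\})$ and
\[
|V(x)|+|x||\nabla V(x)|\le w(x):=C_0(|x|^{-\alpha}+|x|^{-\kappa})
\]
for some $C_0>0$, $\alpha\in(0,1)$ and $\kappa\in[\alpha,\min\{d,2\})$.
\item $|x|\psi_0\in L^2(\Rd)$.
\end{enumerate}
\end{hyp}

For $d\ge2$ the Coulomb potential is allowed, with any $\alpha<1$. We use the following standard facts. The form domain of $H$ is $H^1(\Rd)$, and multiplication by $w^{1/2}$ is compact from $H^1$ to $L^2$. The essential spectrum of $H$ is $[0,+\infty)$, and $H$ has no positive eigenvalues (\cite[Thm. XIII.58]{RS}). Hence $\psi=\psi^b+\psi^c$, where
\[
\psi^b=\chi_{(-\infty,0]}(H)\psi,\qquad\psi^c=\chi_{(0,+\infty)}(H)\psi
\]
are the bound and the continuous parts of $\psi$. Finally, if $u_0\in H^1$ and $|x|u_0\in L^2$, then $u_t=e^{-itH}u_0$ has the same properties and satisfies the pseudoconformal law (\cite[Sections 6.5 and 7.2]{Caz})
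\begin{equation}\label{pseudo}
\frac{d}{dt}\Big[\frac12\|(x-tp)u_t\|^2+t^2\int V|u_t|^2dx\Big]=t\int(2V+x\cdot\nabla V)|u_t|^2dx .
\end{equation}

The next theorem belongs to the family of minimal and maximal velocity bounds of Enss and of Sigal and Soffer (see \cite[Ch. 4]{DG}). We give a proof because we need a rate for singular potentials and with no restriction on the energy.

\begin{thm}\label{thm-prop}
For every $0<\e<L$,
\begin{equation}\label{annulus}
\big\|\chi_{\{\e t\le|x|\le Lt\}}(p-x/t)\psi_t\big\|\le Ct^{-\alpha},\qquad t\ge1 .
\end{equation}
Moreover,
\begin{equation}\label{minimal}
\lim_{\e\to0^+}\limsup_{t\to+\infty}\big\|\chi_{\{|x|\le\e t\}}\psi^c_t\big\|=0 .
\end{equation}
\end{thm}

A \emph{cut-off} for an open interval $I$, possibly unbounded, is a smooth function $g:\R\to[0,1]$, supported in $I$, whose derivative has compact support. We start with a localization lemma.

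\begin{lemm}\label{lem-loc}
Let $g$ be a cut-off for $I$ and let $u_t=g(H)\psi_t$. Then $u_0\in H^1$ and $|x|u_0\in L^2$. For every bounded real Lipschitz function $\zeta$,
\begin{equation}\label{loc}
\|(1-\chi_I(H))\zeta u_t\|_{H^1}\le C\|\nabla\zeta\|_\infty,
\end{equation}
with $C$ independent of $\zeta$ and $t$.
\end{lemm}

\begin{proof}
We have $\langle f,[H,\zeta]v\rangle=\frac12\int\nabla\zeta\cdot(v\nabla\overline f-\overline f\nabla v)dx$, so that $[H,\zeta]$ maps $H^1$ to $H^{-1}$ with norm at most $\|\nabla\zeta\|_\infty$. For $z$ in a bounded set, $(H-z)^{-1}$ maps $H^{-1}$ to $H^1$ with norm at most $C/|{\rm Im}\,z|$. On the spectrum of $H$, any cut-off is the sum of a constant and a function in $C_c^\infty(\R)$. The Helffer--Sj\"ostrand formula (\cite[App. C]{DG}) then gives
\begin{equation}\label{comm}
\|[g(H),\zeta]\|_{L^2\to H^1}\le C\|\nabla\zeta\|_\infty .
\end{equation}
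Taking $\zeta=\min\{|x|,n\}$ and letting $n\to+\infty$, we get $|x|u_0\in L^2$.

Now let $\tilde g$ be a cut-off for $I$ with $\tilde gg=g$. Then
\[
(1-\chi_I(H))\zeta u_t=(1-\chi_I(H))[\zeta,\tilde g(H)]u_t.
\]
Bounded functions of $H$ are bounded on $H^1$. Hence $u_0\in H^1$, and \eqref{loc} follows from \eqref{comm} for $\tilde g$.
\end{proof}

We first treat positive energies. A neighbourhood of $+\infty$ is an interval $(M,+\infty)$.

\begin{prop}\label{prop-pos}
Every $\lambda\in(0,+\infty]$ has a neighbourhood $I\subset(0,+\infty)$ with the following property. There is $\e>0$ such that, if $g$ is a cut-off for $I$ and $u_t=g(H)\psi_t$, then
\[
\|(p-x/t)u_t\|+\|\chi_{\{|x|\le\e t\}}u_t\|\le Ct^{-\alpha},\qquad t\ge1 .
\]
\end{prop}

\begin{proof}
Fix $\lambda_0\in(0,\lambda)$ and set $\delta=(1-\alpha)/100$ and $\e=\sqrt{\lambda_0}/4$.

{\em Step 1.} Choose $k>0$ with $H+k\ge1$. The operator $K=w^{1/2}(H+k)^{-1/2}$ is compact, and $\chi_I(H)\to0$ strongly as $I$ shrinks to $\lambda$. Hence $\|K\chi_I(H)\|\to0$. If $I\subset(\lambda_0,+\infty)$ and $f\in H^1$ is in the range of $\chi_I(H)$, then
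\[
\int w|f|^2\le\|K\chi_I(H)\|^2\Big(1+\frac{k}{\lambda_0}\Big)\langle f,Hf\rangle,\qquad
\lambda_0\|f\|^2\le\langle f,Hf\rangle\le\frac12\|\nabla f\|^2+\int w|f|^2 .
\]
We can therefore fix $I$ so that, for all such $f$,
\begin{equation}\label{small}
\int w|f|^2\le\delta\|\nabla f\|^2,\qquad\lambda_0\|f\|^2\le\|\nabla f\|^2 .
\end{equation}

Let $\eta$ be smooth with $\chi_{\{|y|\le\e\}}\le\eta\le\chi_{\{|y|\le2\e\}}$. Set $v=\eta(x/t)u_t$ and $n(t)=\|(p-x/t)u_t\|$. Then
\[
\|\nabla v\|\le n+2\e\|v\|+C/t.
\]
By \eqref{loc}, $v$ differs from $f=\chi_I(H)v$ by at most $C/t$ in $H^1$. The second inequality in \eqref{small} thus gives $2\e\|v\|\le\frac12\|\nabla v\|+C/t$, and so $\|\nabla v\|\le2n+C/t$. Using \eqref{small} again, we obtain
\begin{equation}\label{inner}
\|v\|\le C(n+1/t),\qquad\int w|v|^2\le16\delta n^2+C/t^2 .
\end{equation}

{\em Step 2.} Let $V_1(t,x)=(1-\eta^2(x/t))V(x)$. For $t\ge1$,
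\[
|\nabla V_1|\le Ct^{-1-\alpha},\qquad\Big(\partial_t+\frac xt\cdot\nabla\Big)V_1=\frac1t(1-\eta^2)\,x\cdot\nabla V .
\]
The current of $u_t$ differs from $(x/t)|u_t|^2$ by at most $n(t)$ in $L^1$. The continuity equation for $u$ then yields
\[
\Big|\frac{d}{dt}\Big(t^2\int V_1|u_t|^2\Big)-t\int(1-\eta^2)(2V+x\cdot\nabla V)|u_t|^2\Big|\le Ct^{1-\alpha}n .
\]
We subtract this from \eqref{pseudo}. By \eqref{inner}, the function $N(t)=\frac12t^2n^2+t^2\int V|v|^2$ satisfies
\[
N'\le2t\int w|v|^2+Ct^{1-\alpha}n\le33\delta\,tn^2+Ct^{1-2\alpha},\qquad N+C_1\ge\tfrac14t^2n^2,
\]
for a suitable constant $C_1$. Hence $N'\le132\delta(N+C_1)/t+Ct^{1-2\alpha}$. Since $132\delta<2-2\alpha$, the Gronwall lemma gives $N+C_1\le Ct^{2-2\alpha}$. Thus $n\le Ct^{-\alpha}$, and \eqref{inner} completes the proof.
\end{proof}

Low energies, which include the eigenvalues and the threshold, stay away from the region in \eqref{annulus}.

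\begin{prop}\label{prop-low}
Let $a>0$, let $g$ be a cut-off for $(-\infty,a^2/16)$ and let $u_t=g(H)\psi_t$. Then
\[
\|u_T\|_{H^1(\{|x|>4aT\})}\le C/T,\qquad T\ge1.
\]
\end{prop}

\begin{proof}
We may take $T$ so large that $|V|\le a^2/16$ for $|x|\ge aT$. Let $\zeta$ be a bounded real function supported in this region, with $\|\nabla\zeta\|_\infty\le C/T$, and set $v=\zeta u_t$. By \eqref{loc} and the spectral theorem, $\langle v,Hv\rangle\le\frac{a^2}{16}\|v\|^2+C/T^2$. Hence
\begin{equation}\label{slow}
\|\nabla v\|\le\frac a2\|v\|+\frac CT .
\end{equation}

Take a real $\beta\in C_c^\infty((a,2a))$ with $\int\beta^2=1$, and let $\Theta(r)=\int_{-\infty}^r\beta^2$. Define
\[
m(t)=\int\Theta\Big(\frac{|x|-at}{T}\Big)|u_t|^2dx,\qquad0\le t\le T .
\]
We use the continuity equation, and \eqref{slow} with $\zeta=\beta((|x|-at)/T)$, to get
\[
m'(t)\le\frac1T\big(\|v\|\,\|\nabla v\|-a\|v\|^2\big)\le\frac1T\Big(\frac CT\|v\|-\frac a2\|v\|^2\Big)\le\frac{C}{T^3}.
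\]
Since $|x|u_0\in L^2$, we have $m(0)\le C/T^2$. Therefore $\|\chi_{\{|x|\ge3aT\}}u_T\|^2\le m(T)\le C/T^2$. The bound on the gradient follows from \eqref{slow} at $t=T$, with $\zeta=0$ for $|x|\le3aT$ and $\zeta=1$ for $|x|\ge4aT$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm-prop}$]
Let $a>0$. By compactness of the extended real line, we can write $1=g_0+g_1+\dots+g_m$, where $g_0$ is a cut-off for $(-\infty,a^2/16)$ and $g_1,\dots,g_m$ are cut-offs for intervals given by Proposition \ref{prop-pos}. With $a=\e/4$, Propositions \ref{prop-pos} and \ref{prop-low} give \eqref{annulus}.

For any $a>0$,
\[
\Big\|\psi^c_t-\sum_{k=1}^mg_k(H)\psi_t\Big\|\le\|\chi_{(0,a^2/16)}(H)\psi_0\| .
\]
By Proposition \ref{prop-pos}, the limit in \eqref{minimal} does not exceed the right-hand side, which vanishes as $a\to0$.
\end{proof}

\section{Scattering states}\label{sect-5}

We can now complete the classification for two-body potentials.

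\begin{thm}\label{thm-scatt}
Assume Hypotheses $\ref{hyp1}$ and $\ref{hyp2}$.
\begin{enumerate}[\rm (i)]
\item The limit $Y_\infty=\lim_{t\to+\infty}X_t/t$ exists almost surely, and $\PP(Y_\infty=0)=\|\psi_0^b\|^2$.
\item The state $\psi$ relaxes if and only if it is an indecomposable bound state.
\item Let $\alpha>1/2$. On $\{Y_\infty\ne0\}$, every tail event agrees almost surely with an event in $\sigma(Y_\infty)$. If $\psi^b$ is zero or indecomposable, then $\T=\sigma(Y_\infty)$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Set $Y_t=X_t/t$. Since $|b_+-x/t|^2\rho\le2|(p-x/t)\psi|^2$, estimate \eqref{annulus} gives
\begin{equation}\label{path}
\E\big[\chi_{\{\e\le|Y_t|\le L\}}|b_+(t,X_t)-Y_t|^2\big]\le Ct^{-2\alpha},\qquad t\ge1.
\end{equation}
For $\zeta\in C_c^\infty(\Rd\setminus\{0\})$ we have
\[
d\zeta(Y_t)=\frac1t\nabla\zeta(Y_t)\cdot(b_+(t,X_t)-Y_t)\,dt+\frac1t\nabla\zeta(Y_t)\cdot dW_t+\frac{1}{2t^2}\Delta\zeta(Y_t)\,dt .
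\]
By \eqref{path}, the terms in $dt$ are integrable on $[1,+\infty)$, and the martingale term is bounded in $L^2$. Hence $\zeta(Y_t)$ converges almost surely. By separability, this holds simultaneously for all $\zeta\in C_c(\Rd\setminus\{0\})$.

It follows that $Y_t$ converges whenever it has a cluster point in $\Rd\setminus\{0\}$. If it has none, then by continuity either $Y_t\to0$ or $|Y_t|\to+\infty$. The last event is null by the Fatou lemma, because $\E|X_t-X_0|\le Ct$ for $t\ge1$.

The orbit of $\psi^b$ is relatively compact, so $\|\chi_{\{|x|\le\e t\}}\psi^b_t\|\to\|\psi^b_0\|$ for every $\e>0$. Since $\PP(|Y_t|\le\e)=\|\chi_{\{|x|\le\e t\}}\psi_t\|^2$, the value of $\PP(Y_\infty=0)$ follows from \eqref{minimal}.

(ii) By Theorem \ref{thm-main} and Lemma \ref{lem-tail}, it is enough to show that $Y_\infty$ is not constant when $\psi^c\neq0$. Suppose that $Y_\infty=y$ almost surely. Then $y\ne0$ by (i). Set $\lambda=|y|^2/2$ and fix $\delta\in(0,|y|)$. Let $v_t=\eta(x/t)\psi_t$, where $0\le\eta\le1$ is smooth, equals one near $y$ and is supported in the ball of radius $\delta$ about $y$. Then $\|v_t-\psi_t\|\to0$ and $\|Vv_t\|\to0$, while $\limsup_{t\to+\infty}\|(p-y)v_t\|\le\delta$ by \eqref{annulus}.

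Now $H-\lambda=\frac12(p+y)\cdot(p-y)+V$. Hence, if $H+k\ge1$,
\[
\|(H+k)^{-1}(H-\lambda)\psi_0\|=\lim_{t\to+\infty}\|(H+k)^{-1}(H-\lambda)v_t\|\le C\delta,
\]
with $C$ independent of $\delta$. Thus $\lambda>0$ is an eigenvalue of $H$, which is impossible.

(iii) {\em Step 1.} Let $\QQ$ be the law on $C([1,+\infty);\Rd)$ of $t\xi+B_t$, where $\xi$ is a standard Gaussian vector and $B$ is an independent Brownian motion. The conditional mean of $\xi$ given the path up to time $t$ is $X_t/(1+t)$. Hence, under $\QQ$,
\begin{equation}\label{ref}
dX_t=\frac{X_t}{1+t}\,dt+dW_t,
\end{equation}
the law of $X_1$ has a positive density, and $Y_\infty=\xi$. The tail $\sigma$-field of $B$ is trivial. Conditioning on $\xi$, we find for each $A\in\T$ a Borel set $\Gamma$ such that $Z=A\triangle\{Y_\infty\in\Gamma\}$ is $\QQ$-null.

{\em Step 2.} Set $\vartheta_t=b_+(t,X_t)-X_t/(1+t)$ and $\tau_n=\inf\{t\ge1:\int_1^t|\vartheta_r|^2dr\ge n\}$. Since $2\alpha>1$, estimate \eqref{path} shows that $\int_1^{+\infty}|\vartheta_r|^2dr$ is finite $\PP$-almost surely on $\{Y_\infty\neq0\}$. On this event, $\tau_n=+\infty$ for some $n$.

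By the Novikov criterion,
\[
\PP_n=\exp\Big(-\int_1^{\tau_n}\vartheta_r\cdot dW_r-\frac12\int_1^{\tau_n}|\vartheta_r|^2dr\Big)\PP
\]
is a probability measure equivalent to $\PP$. By the Girsanov theorem, under $\PP_n$ the process $X$ agrees up to $\tau_n$ with a solution of \eqref{ref} starting from $X_1$. The law of that solution is absolutely continuous with respect to $\QQ$, because $\mu_1$ has a density. Hence $\PP(Z\cap\{\tau_n=+\infty\})=0$ for all $n$, which proves the first claim.

{\em Step 3.} If $\psi^b=0$, the event $\{Y_\infty=0\}$ is null. Otherwise, let $t_n$ be recurrence times of $\psi^b$. By \eqref{minimal}, $\psi_{\cdot+t_n}\to\psi^b$ in $L^2_{\rm loc}$. By (i), the event $\{Y_\infty=0\}$ satisfies the assumptions of Proposition \ref{prop-mass} with $\varphi=\psi^b$. If $\psi^b$ has a single cell, this event cannot be split into two tail events of positive probability. Together with Step 2, this gives $\T=\sigma(Y_\infty)$.
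\end{proof}

\begin{rmk}
The condition on $\psi^b$ in (iii) cannot be dropped. For the $2s$ state of the hydrogen atom $Y_\infty=0$, whereas the nodal sphere bounds two cells and $\T$ has two atoms.
\end{rmk}

\section{Point sources and asymptotic profiles}\label{sect-6}

Numerical experiments such as those in \cite{HHM} start the process from fixed points. Our results cover almost every such point.

\begin{prop}
Let $\psi$ be an indecomposable bound state. For $\mu_0$-almost every $x$, equation \eqref{sde} has a unique admissible solution starting from $x$, and its law $\nu^x_t$ at time $t$ satisfies $\|\nu^x_t-\mu_t\|_{TV}\to0$ as $t\to+\infty$.
\end{prop}

\begin{proof}
For $\mu_0$-almost every $x$, the conditional law $\PP(\,\cdot\,|X_0=x)$ is an admissible solution and $\nu_1^x(\{\rho_1=0\})=0$. By Proposition \ref{known}(i), this solution is unique and $\nu^x_1$ has a density. Hence $\nu_1^x=g\mu_1$ for some $g$, and $\nu^x_t=(G(t,1)g)\mu_t$ for $t\ge1$. The claim follows from Theorem \ref{thm-main}.
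\end{proof}

For a pure scattering state, the deviation from the Born rule need not vanish, but it becomes a function of $x/t$ only.

\begin{prop}
Assume Hypotheses $\ref{hyp2}$ with $\alpha>1/2$, and let $\psi^b=0$. For every $s\ge0$ and every bounded Borel function $g$ there is a bounded Borel function $f$ such that
\[
\lim_{t\to+\infty}\int_{\Rd}\big|(G(t,s)g)(x)-f(x/t)\big|\,d\mu_t(x)=0 .
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem-tail} and Theorem \ref{thm-scatt}, $(G(t,s)g)(X_t)$ converges in $L^1(\PP)$ to $f(Y_\infty):=\E[g(X_s)|Y_\infty]$. Under $\QQ$, the variable $f(Y_t)=f(\xi+B_t/t)$ converges to $f(\xi)$ in probability, by the continuity of translations in $L^1_{\rm loc}$. Since $\PP(Y_\infty=0)=0$, Step 2 in the proof of Theorem \ref{thm-scatt}(iii) shows that every $\QQ$-null event is $\PP$-null. Hence $f(Y_t)\to f(Y_\infty)$ in $\PP$-probability and, as $f$ is bounded, in $L^1(\PP)$.
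\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} S. Albeverio, R. H{\o}egh-Krohn, \emph{A remark on the connection between stochastic mechanics and the heat equation}, J. Math. Phys. \textbf{15} (1974), 1745--1747.

\bibitem{ALL} L. Angiuli, L. Lorenzi, A. Lunardi, \emph{Hypercontractivity and asymptotic behavior in nonautonomous Kolmogorov equations}, Comm. Partial Differential Equations \textbf{38} (2013), 2049--2080.

\bibitem{Bac} G. Bacciagaluppi, \emph{Nelsonian mechanics revisited}, Found. Phys. Lett. \textbf{12} (1999), 1--16.

\bibitem{Bil} P. Biler, \emph{Stochastic interpretation of potential scattering in quantum mechanics}, Lett. Math. Phys. \textbf{8} (1984), 1--6.

\bibitem{BV} D. Bohm, J.-P. Vigier, \emph{Model of the causal interpretation of quantum theory in terms of a fluid with irregular fluctuations}, Phys. Rev. \textbf{96} (1954), 208--216.

\bibitem{Car84} E.A. Carlen, \emph{Conservative diffusions}, Comm. Math. Phys. \textbf{94} (1984), 293--315.

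\bibitem{Car85} E.A. Carlen, \emph{Potential scattering in stochastic mechanics}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{42} (1985), 407--428.

\bibitem{Car86} E.A. Carlen, \emph{The pathwise description of quantum scattering in stochastic mechanics}, in: Stochastic Processes in Classical and Quantum Systems, Lecture Notes in Phys. 262, Springer, 1986.

\bibitem{CCGL} P. Cattiaux, G. Conforti, I. Gentil, C. L\'eonard, \emph{Time reversal of diffusion processes under a finite entropy condition}, arXiv:2104.07708.

\bibitem{Caz} T. Cazenave, \emph{Semilinear Schr\"odinger Equations}, Courant Lecture Notes 10, Amer. Math. Soc., 2003.

\bibitem{CDD} N. Cufaro Petroni, S. De Martino, S. De Siena, \emph{Exact solutions of Fokker--Planck equations associated to quantum wave functions}, Phys. Lett. A \textbf{245} (1998), 1--10.

\bibitem{CG} N. Cufaro Petroni, F. Guerra, \emph{Quantum mechanical states as attractors for Nelson processes}, Found. Phys. \textbf{25} (1995), 297--315.

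\bibitem{Daf} C.M. Dafermos, \emph{An invariance principle for compact processes}, J. Differential Equations \textbf{9} (1971), 239--252.

\bibitem{DG} J. Derezi\'nski, C. G\'erard, \emph{Scattering Theory of Classical and Quantum $N$-Particle Systems}, Springer, 1997.

\bibitem{Fol} H. F\"ollmer, \emph{Time reversal on Wiener space}, Lecture Notes in Math. 1158, Springer, 1986, 119--129.

\bibitem{HHM} V. Hardel, P.-A. Hervieux, G. Manfredi, \emph{Relaxation to quantum equilibrium and the Born rule in Nelson's stochastic dynamics}, arXiv:2305.04084.

\bibitem{HWCD} M. Hatifi, R. Willox, S. Colin, T. Durt, \emph{Bouncing oil droplets, de Broglie's quantum thermostat and convergence to equilibrium}, arXiv:1807.00569.

\bibitem{KS} I. Karatzas, S.E. Shreve, \emph{Brownian Motion and Stochastic Calculus}, 2nd ed., Springer, 1991.

\bibitem{KLL} M. Kunze, L. Lorenzi, A. Lunardi, \emph{Nonautonomous Kolmogorov parabolic equations with unbounded coefficients}, Trans. Amer. Math. Soc. \textbf{362} (2010), 169--198.

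\bibitem{LS} R.S. Liptser, A.N. Shiryaev, \emph{Statistics of Random Processes I}, 2nd ed., Springer, 2001.

\bibitem{Nel} E. Nelson, \emph{Quantum Fluctuations}, Princeton University Press, 1985.

\bibitem{PU} A. Posilicano, S. Ugolini, \emph{Scattering into cones and flux across surfaces in quantum mechanics: a pathwise probabilistic approach}, arXiv:math-ph/0207042.

\bibitem{RS} M. Reed, B. Simon, \emph{Methods of Modern Mathematical Physics IV}, Academic Press, 1978.

\bibitem{Shu} D.S. Shucker, \emph{Stochastic mechanics of systems with zero potential}, J. Funct. Anal. \textbf{38} (1980), 146--155.

\bibitem{Sim} J. Simon, \emph{Compact sets in the space $L^p(0,T;B)$}, Ann. Mat. Pura Appl. \textbf{146} (1987), 65--96.

\bibitem{Tre} D. Trevisan, \emph{Well-posedness of multidimensional diffusion processes with weakly differentiable coefficients}, Electron. J. Probab. \textbf{21} (2016), no. 22.

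\end{thebibliography}

\end{document}
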